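\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Local theory for the dispersive Burgers equation]{Dispersive perturbations of Burgers equation: a short proof of the local theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Pilod and Saut that the equation $\partial_tu-D^\alpha\partial_xu+u\partial_xu=0$, $0<\alpha<1$, is locally well-posed in $H^s(\R)$ for $s>\frac32-\frac{3\alpha}8$. The main step is Kato's smoothing argument with a primitive of $u^2$ as the weight. It bounds the nonlinear term directly, so that no maximal function estimate, fractional Leibniz rule, commutator expansion or Bourgain space is needed.
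\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{eq}
\partial_tu-D^{\alpha}\partial_xu+u\partial_xu=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u=u(x,t)$ is real valued, $x\in\R$, $0<\alpha<1$, and $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The equation lies between the inviscid Burgers equation ($\alpha=0$) and the Benjamin--Ono equation ($\alpha=1$). The energy method, which ignores the dispersion, solves it in $H^s(\R)$ for $s>\frac32$ (see \cite{Ka1,Sa}). Picard iteration fails in every $H^s(\R)$, by a result of Molinet, Saut and Tzvetkov \cite{MST}.

Linares, Pilod and Saut \cite{LPS} showed that any amount of dispersion lowers the threshold $\frac32$. They followed the method developed for $\alpha=1$ by Koch and Tzvetkov \cite{KoTz} and by Kenig and Koenig \cite{KK}. Their proof combines a Strichartz estimate on short time intervals, a maximal function estimate in the manner of \cite{KPV2}, a local smoothing estimate based on the commutator expansions of Ginibre and Velo \cite{GV}, the Kato--Ponce inequality \cite{KP} and the fractional Leibniz rule \cite{KPV3}. Three norms are estimated together, and the estimates are then repeated for differences of solutions in order to run the Bona--Smith argument \cite{BS}.

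Later, Molinet, Pilod and Vento \cite{MPV} reached the larger range $s>\frac32-\frac{5\alpha}4$ by a longer argument, which uses Bourgain spaces, a modified energy and a generalized Coifman--Meyer theorem. The recent developments of that approach in \cite{MT,MZ} concern $\alpha\ge1$.

Our purpose is to give an elementary proof of the main theorem of \cite{LPS}, in the following form.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $s>s(\alpha):=\frac32-\frac{3\alpha}8$. There is a constant $c=c(\alpha,s)>0$ such that the following holds for every $r\ge0$, with
\[
T=T(r)=c\,(1+r)^{-\frac{10}3}\quad\text{and}\quad \cB_r=\{u_0\in H^s(\R):\|u_0\|_{H^s}\le r\}.
\]
\begin{itemize}
\item[(i)] For each $u_0\in\cB_r$, problem \eqref{eq} has a solution $u$ with
\begin{equation}\label{class}
u\in C([0,T];H^s(\R))\quad\text{and}\quad\partial_xu\in L^1([0,T];L^\infty(\R)).
\end{equation}
\item[(ii)] This solution is unique in $L^\infty([0,T];H^1(\R))$, hence in the class \eqref{class}.
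\item[(iii)] The map $u_0\mapsto u$ is continuous from $\cB_r$ to $C([0,T];H^s(\R))$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the full statement of \cite{LPS}. The existence time $T(\|u_0\|_{H^s})$ is a decreasing function of the norm. If $0<T'<T(\|u_0\|_{H^s})$, choose $r>\|u_0\|_{H^s}$ with $T(r)>T'$. Then $\cB_r$ is a neighborhood of $u_0$ on which the flow map is continuous with values in $C([0,T'];H^s(\R))$. We do not recover the larger range of \cite{MPV}.
\end{remark}

\begin{remark}
Apart from textbook Fourier analysis, we quote only van der Corput's lemma and the classical existence theorem for smooth data (Theorem \ref{smooth}). All $s>s(\alpha)$ are treated at once.
\end{remark}

Let us describe the proof. As usual, the point is to bound $\|\partial_xu\|_{L^1_TL^\infty_x}$. Up to a harmless error, a dyadic block $v$ of $u$ solves
\[
\partial_tv-D^\alpha\partial_xv+\partial_x(uv)=0,
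\]
and the Strichartz estimate gives the desired bound if the product $uv$ is $\frac\alpha2$ derivatives smoother than $v$. In \cite{KK,LPS} this gain is obtained by cutting $\R$ into unit intervals, and then using a maximal function estimate for $u$ and a local smoothing estimate for $v$. We obtain it in one step by differentiating
\begin{equation}\label{functional}
\int_\R\Phi v^2\,dx,\qquad\text{where}\quad \Phi(x,t)=\int_{-\infty}^xu(y,t)^2\,dy .
\end{equation}
The weight $\Phi$ is bounded by the conserved $L^2$ norm, and $\partial_t\Phi$ is controlled by the equation. Since $\Phi(x)-\Phi(y)$ is close to $(x-y)u(x)u(y)$, the dispersive term produces the square $-(1+\alpha)\|D^{\alpha/2}(uv)\|_{L^2}^2$, which is exactly the quantity to be estimated. The bootstrap then involves a single norm, and differences of solutions are estimated only in $L^2$.

Several of these ideas are borrowed. The subdivision of the time interval comes from \cite{KoTz,KK}, and we use the same number of subintervals as \cite{LPS}. Smoothing by a monotone weight is due to Kato \cite{Ka2}. The quantity \eqref{functional} is an interaction Morawetz functional; see \cite{CGT,PV} for the Schr\"odinger equation and \cite{IT} for a systematic use in one dimension. The closest work we know of is that of Tu and Zhou \cite{TZ}. They simplify the local theory of the modified KdV and modified Benjamin--Ono equations by means of a div-curl lemma, and the linear part of the flux \eqref{flux} appears there for $\alpha=1$. Their bilinear estimates concern two blocks with well separated frequencies, and the nonlinearity is a source term in an iteration. Here one factor is the whole solution, neither factor needs to be localized in frequency, and the transport term is kept inside the identity. Finally, the use of frequency weights to prove continuity of the flow goes back to \cite{KoTz,Tao}, and (ii) is the usual weak-strong uniqueness argument.

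The proof occupies Section \ref{proof}. The first three subsections contain the estimates, the fourth combines them, and the last three deduce Theorem \ref{main}.

\subsection*{Notations}
Functions of $x$ are real valued and $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $L^p_TX$, $L^p_IX$ for $L^p([0,T];X)$, $L^p(I;X)$. Implicit constants in $\lesssim$ and $\sim$ depend only on $\alpha$ and $s$. A function on $\R\times[0,T]$ is called \emph{smooth} if it belongs to $C^1([0,T];H^k(\R))$ for all $k$. We set $\cL=D^\alpha\partial_x$. This operator is skew-adjoint, with symbol $i\omega(\xi)$, where $\omega(\xi)=|\xi|^\alpha\xi$.

Fix an even function $\eta\in C_0^\infty(\R)$, supported in $[-2,2]$, with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. The letter $N$ ranges over $2^{\mathbb Z}$. Let $S_N$ be the multiplier with symbol $\eta(\xi/N)$, and let $P_N=S_{2N}-S_N$. The symbol $\varphi_N$ of $P_N$ is supported in $\cA_N=\{N\le|\xi|\le4N\}$, and $\sum_N\varphi_N(\xi)=1$ for $\xi\neq0$.

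\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Strichartz estimate}
We begin with a form of the refined Strichartz estimate of \cite{KoTz,KK,LPS}. Since we only need $L^1$ norms in time, the $TT^*$ argument of \cite{KPV1} reduces to a few lines.

\begin{proposition}\label{str}
Let $v$ be a smooth function on $\R\times[0,T]$ whose spatial Fourier transform is supported in $\cA_N$, and let $F=\partial_tv-\cL v$. Then, for every integer $n\ge1$,
\begin{equation}\label{str1}
\|v\|_{L^1_TL^\infty_x}\lesssim T^{\frac34}N^{\frac{1-\alpha}4}n^{\frac14}\big(\|v\|_{L^\infty_TL^2_x}+n^{-1}\|F\|_{L^1_TL^2_x}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be the multiplier with symbol $\mathbf 1_{\cA_N}$. Then $e^{t\cL}\Pi$ is the convolution with
\[
G_t(x)=\frac1{2\pi}\int_{\cA_N}e^{i(x\xi+t\omega(\xi))}\,d\xi .
\]
Van der Corput's lemma \cite[Chapter VIII]{St} states that $|\int_Je^{i\psi}|\lesssim\lambda^{-1/2}$ if $\psi$ is real and $|\psi''|\ge\lambda>0$ on the interval $J$. As $|\omega''|\sim N^{\alpha-1}$ on $\cA_N$, it gives $\|G_t\|_\infty\lesssim N^{\frac{1-\alpha}2}|t|^{-\frac12}$. Hence, if $I$ is a bounded interval and $g$ is a test function with $\|g(t)\|_1\le1$ for all $t\in I$,
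\[
\Big\|\int_Ie^{-t\cL}\Pi g(t)\,dt\Big\|_2^2\le\int_I\int_I\|G_{t'-t}\|_\infty\,dt\,dt'\lesssim N^{\frac{1-\alpha}2}|I|^{\frac32}.
\]
By duality, $\|e^{t\cL}\Pi f\|_{L^1_IL^\infty_x}\lesssim|I|^{\frac34}N^{\frac{1-\alpha}4}\|f\|_2$. For $I\subset[0,T]$, Duhamel's formula from the left endpoint of $I$ and Minkowski's inequality then yield
\[
\|v\|_{L^1_IL^\infty_x}\lesssim|I|^{\frac34}N^{\frac{1-\alpha}4}\big(\|v\|_{L^\infty_TL^2_x}+\|F\|_{L^1_IL^2_x}\big).
\]
Summing over a partition of $[0,T]$ into $n$ intervals of length $T/n$ gives \eqref{str1}.
\end{proof}

\subsection{Energy estimates}
For $s>0$ and $K\ge0$, define
\[
\|f\|_{s,K}=\|m_K(D)f\|_2,\qquad\text{where}\quad m_K(\lambda)=\frac{\lambda^{s+1}}{\lambda+K}.
\]
Thus $\|f\|_{s,0}=\|D^sf\|_2$, while for large $K$ this norm measures the high frequency tail of $f$ in $H^s(\R)$.

\begin{proposition}\label{energy}
Let $s>0$ and let $u$ be a smooth solution of \eqref{eq} on $[0,T]$. Then $\|u(t)\|_2=\|u_0\|_2$ and
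\begin{equation}\label{energy1}
\|u(t)\|_{s,K}\le C\exp\big(C\|\partial_xu\|_{L^1_TL^\infty_x}\big)\|u_0\|_{s,K},\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $s$.
\end{proposition}

The proof uses the equation satisfied by a dyadic block, which will be needed again later. The next lemma is a version of Friedrichs' commutator lemma.

\begin{lemma}\label{block}
Let $u$ be a smooth solution of \eqref{eq}, and set $v=P_Nu$ and $h_N=u-S_{N/4}u$. Then $\|v\|_2\le\|h_N\|_2$ and
\begin{equation}\label{block1}
\partial_tv-\cL v+\partial_x(uv)=R,\qquad\text{with}\quad\|R\|_2\lesssim\|\partial_xu\|_\infty\|h_N\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_N$ and $\ell=S_{N/4}u$. The Fourier transforms of $\ell$ and $\ell\ell_x$ are supported in $[-N,N]$, so $P_N$ annihilates both functions. Therefore $v=P_Nh$ and
\[
R=\partial_x(uv)-P_N(uu_x)=u_xv-P_N(h\ell_x)+\big(uP_Nh_x-P_N(uh_x)\big).
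\]
The first two terms satisfy the required bound, since $\|\ell_x\|_\infty\lesssim\|u_x\|_\infty$. Let $k_N(x)=Nk_1(Nx)$ be the kernel of $P_N$. After an integration by parts, the last term is
\[
\int_\R\Big(k_N'(x-y)\big(u(x)-u(y)\big)+k_N(x-y)u_x(y)\Big)h(y)\,dy .
\]
By Young's inequality, its $L^2$ norm is at most $(\|xk_N'\|_1+\|k_N\|_1)\|u_x\|_\infty\|h\|_2$. The factor in parentheses does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Multiplying \eqref{eq} by $u$ gives the conservation of the $L^2$ norm. Multiplying \eqref{block1} by $v=P_Nu$ gives
\begin{equation}\label{energy2}
\frac d{dt}\|P_Nu\|_2^2=-\int_\R u_xv^2\,dx+2\int_\R Rv\,dx\lesssim\|u_x\|_\infty\|h_N\|_2^2 .
\end{equation}
Since $2^s\le m_K(2\lambda)/m_K(\lambda)\le2^{s+1}$, we have, uniformly in $K$,
\[
\sum_Nm_K(N)^2\varphi_N(\xi)^2\sim m_K(|\xi|)^2\quad\text{and}\quad\sum_{N\le4|\xi|}m_K(N)^2\lesssim m_K(|\xi|)^2 .
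\]
As $\widehat{h_N}$ vanishes for $|\xi|\le N/4$, Plancherel's identity turns these bounds into
\[
\sum_Nm_K(N)^2\|P_Nu\|_2^2\sim\|u\|_{s,K}^2\quad\text{and}\quad\sum_Nm_K(N)^2\|h_N\|_2^2\lesssim\|u\|_{s,K}^2 .
\]
We integrate \eqref{energy2} in time, multiply by $m_K(N)^2$ and sum over $N$. Gronwall's lemma then gives \eqref{energy1}.
\end{proof}

\subsection{Smoothing effect}
The following estimate is the main step. It replaces both the maximal function estimate and the local smoothing estimate of \cite{LPS}.

\begin{proposition}\label{smoothing}
Let $0<T\le1$ and $B\ge1$. Let $u$ be a smooth solution of \eqref{eq} on $[0,T]$ with $\|u\|_{L^\infty_TH^1_x}\le B$ and $\|\partial_xu\|_{L^1_TL^\infty_x}\le1$. If $v$ is smooth and $\partial_tv-\cL v+\partial_x(uv)=R$, then
\begin{equation}\label{smoothing1}
\|D^{\frac\alpha2}(uv)\|_{L^2_TL^2_x}\lesssim B^{\frac32}\big(\|v\|_{L^\infty_TL^2_x}+\|R\|_{L^1_TL^2_x}\big).
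\end{equation}
\end{proposition}

It rests on an inequality in which time plays no role.

\begin{lemma}\label{square}
Let $u,v\in H^\infty(\R)$, $\Phi(x)=\int_{-\infty}^xu^2\,dy$ and $M=\|u\|_\infty+\|u'\|_\infty$. Then $\|D^\alpha u\|_\infty\lesssim M$ and
\begin{equation}\label{square1}
\Big|2\int_\R\Phi v\,\cL v\,dx+(1+\alpha)\|D^{\frac\alpha2}(uv)\|_2^2\Big|\lesssim M\|u\|_\infty\|v\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both bounds come from the fact that, for $0<\alpha<1$,
\begin{equation}\label{sum}
\sum_N\min(N^\alpha,N^{\alpha-1})<\infty .
\end{equation}
The first one follows at once, since Bernstein's inequalities give
\[
\|D^\alpha P_Nu\|_\infty\lesssim\min(N^\alpha\|u\|_\infty,N^{\alpha-1}\|u'\|_\infty).
\]

To prove \eqref{square1}, let $q_N(x)=N^{2+\alpha}q_1(Nx)$ be the kernel of $\cL P_N$. It is a real, odd Schwartz function, and
\[
\widehat{xq_N}=-(\omega\varphi_N)',\qquad\|xq_N\|_1\sim N^\alpha,\qquad\|x^2q_N\|_1\sim N^{\alpha-1}.
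\]
Because $q_N$ is odd,
\begin{equation}\label{square2}
2\int_\R\Phi v\,\cL P_Nv\,dx=\iint_{\R^2}\big(\Phi(x)-\Phi(y)\big)q_N(x-y)v(x)v(y)\,dx\,dy .
\end{equation}
We write $\Phi(x)-\Phi(y)=(x-y)u(x)u(y)+\rho(x,y)$, where
\[
\rho(x,y)=\int_y^x\Big(u(z)\big(u(z)-u(x)\big)+u(x)\big(u(z)-u(y)\big)\Big)dz .
\]
Clearly $|\rho(x,y)|\lesssim M\|u\|_\infty\min(|x-y|,|x-y|^2)$. We insert this decomposition in \eqref{square2}, and use Plancherel's identity for the first part and Young's inequality for the second. This gives
\[
\Big|2\int_\R\Phi v\,\cL P_Nv\,dx+\frac1{2\pi}\int_\R(\omega\varphi_N)'|\widehat{uv}|^2\,d\xi\Big|\lesssim\min(N^\alpha,N^{\alpha-1})M\|u\|_\infty\|v\|_2^2 .
\]
Now $\sum_N\cL P_Nv=\cL v$ in $L^2$. Moreover, for $\xi\ne0$, we have $\sum_N(\omega\varphi_N)'=\omega'=(1+\alpha)|\xi|^\alpha$ and $\sum_N|(\omega\varphi_N)'|\lesssim|\xi|^\alpha$. Summing over $N$, we obtain \eqref{square1} from \eqref{sum} and dominated convergence.
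\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
Let $\Phi$ be as in \eqref{functional}. Then $0\le\Phi\le B^2$, $\partial_x\Phi=u^2$ and $\|u\|_\infty\le B$. Equation \eqref{eq} and an integration by parts give
\begin{equation}\label{flux}
\partial_t\Phi=2uD^\alpha u-2\int_{-\infty}^xu_y\,D^\alpha u\,dy-\frac23u^3 .
\end{equation}
The integral is at most $\|u_x\|_2\|D^\alpha u\|_2\le B^2$ in absolute value. With the first bound of Lemma \ref{square}, we get $\|\partial_t\Phi\|_\infty\lesssim B^3(1+\|u_x\|_\infty)$.

Next we multiply the equation for $v$ by $2\Phi v$ and integrate by parts in the transport term:
\[
\frac d{dt}\int_\R\Phi v^2\,dx-2\int_\R\Phi v\,\cL v\,dx=\int_\R\big(\partial_t\Phi+u^3-\Phi u_x\big)v^2\,dx+2\int_\R\Phi vR\,dx .
\]
By \eqref{square1}, it follows that
\[
\frac d{dt}\int_\R\Phi v^2\,dx+(1+\alpha)\|D^{\frac\alpha2}(uv)\|_2^2\le CB^3(1+\|u_x\|_\infty)\|v\|_2^2+2B^2\|v\|_2\|R\|_2 .
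\]
Since $0\le\int\Phi v^2\,dx\le B^2\|v\|_2^2$, an integration over $[0,T]$ proves \eqref{smoothing1}.
\end{proof}

\subsection{\textit{A priori} estimates for smooth solutions}
From now on $s>s(\alpha)$; in particular $s>1$. We use the following classical result of the energy method (see \cite{Ka1,Sa}), in which the dispersion plays no part.

\begin{theorem}\label{smooth}
For $u_0\in H^\infty(\R)$, problem \eqref{eq} has a unique maximal smooth solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^2}$ is unbounded on $[0,T^*)$.
\end{theorem}

\begin{proposition}\label{apriori}
There is $c=c(\alpha,s)>0$ such that, if $u_0\in H^\infty(\R)\cap\cB_r$ and $T=T(r)=c(1+r)^{-10/3}$, then $T^*>T$ and
\begin{equation}\label{apriori1}
\|\partial_xu\|_{L^1_TL^\infty_x}\le1,\qquad\|\partial_xP_Nu\|_{L^1_TL^\infty_x}\lesssim N^{s(\alpha)-s}\quad(N\ge1).
\end{equation}
\end{proposition}

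\begin{proof}
For $0\le T<T^*$, let $A(T)=\|\partial_xu\|_{L^1_TL^\infty_x}$. Suppose first that $T\le1$ and $A(T)\le1$. Proposition \ref{energy} with $K=0$ gives $\|u\|_{L^\infty_TH^s_x}\le B$ for some $B\ge1$ with $B\sim1+r$.

Let $N\ge1$ and $v=P_Nu$. Since $\|h_N\|_2\lesssim BN^{-s}$, Lemma \ref{block} and Proposition \ref{smoothing} give
\[
\|v\|_{L^\infty_TL^2_x}+\|R\|_{L^1_TL^2_x}\lesssim BN^{-s}\quad\text{and}\quad\|D^{\frac\alpha2}(uv)\|_{L^2_TL^2_x}\lesssim B^{\frac52}N^{-s}.
\]
The function $F=\partial_tv-\cL v=R-\partial_x(uv)$ has its Fourier transform supported in $\cA_N$. Hence, by Plancherel's identity,
\[
\|F\|_{L^1_TL^2_x}\lesssim\|R\|_{L^1_TL^2_x}+N^{1-\frac\alpha2}\|D^{\frac\alpha2}(uv)\|_{L^1_TL^2_x}\lesssim B^{\frac52}N^{1-\frac\alpha2-s}.
\]
We apply Proposition \ref{str} to $\partial_xv$ with $n=\lceil N^{1-\frac\alpha2}\rceil$. As $1+\frac{1-\alpha}4+\frac14(1-\frac\alpha2)=s(\alpha)$, we find
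\begin{equation}\label{apriori2}
\|\partial_xP_Nu\|_{L^1_TL^\infty_x}\lesssim T^{\frac34}B^{\frac52}N^{s(\alpha)-s}.
\end{equation}
We also have $\|\partial_xS_1u\|_{L^1_TL^\infty_x}\lesssim TB$. Summing over $N\ge1$, we conclude that
\[
A(T)\le C_0\,T^{\frac34}(1+r)^{\frac52},\qquad C_0=C_0(\alpha,s)\ge1 .
\]

Take $c=(2C_0)^{-4/3}$. We have shown that, when $T\le T(r)$ and $T<T^*$, the bound $A(T)\le1$ implies $A(T)\le\frac12$. Since $A$ is continuous and $A(0)=0$, we have $A(T)\le\frac12$ for all such $T$. Proposition \ref{energy} with $s=2$ and $K=0$ then bounds $\|u(T)\|_{H^2}$ uniformly for these $T$, so $T^*>T(r)$ by Theorem \ref{smooth}. Finally, \eqref{apriori2} at $T=T(r)$ gives the second bound in \eqref{apriori1}.
\end{proof}

\subsection{Uniqueness and $L^2$-Lipschitz bound}
Let $u,w\in L^\infty_TH^1_x$ be distributional solutions with data $u_0,w_0$, and assume that $\partial_xu\in L^1_TL^\infty_x$. The difference $z=w-u$ solves
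\[
\partial_tz-\cL z+\partial_x(uz)+z\partial_xz=0 .
\]
Since $z\in L^\infty_TH^1_x$ and $\partial_tz\in L^\infty_TH^{-1}_x$, we may pair this equation with $z$. We get $\frac d{dt}\|z\|_2^2=-\int u_xz^2\,dx$, and therefore
\begin{equation}\label{lip}
\|u-w\|_{L^\infty_TL^2_x}\le\exp\big(\tfrac12\|\partial_xu\|_{L^1_TL^\infty_x}\big)\|u_0-w_0\|_2 .
\end{equation}
In particular, (ii) follows from (i).

\subsection{Existence}
Let $T=T(r)$. For $K\ge1$ and $f\in H^s(\R)$, we have
\[
\|f\|_{s,K}\le\|f\|_{H^s}\quad\text{and}\quad\|f\|_{H^s}\lesssim K^s\|f\|_2+\|f\|_{s,K},
\]
because $m_K(\lambda)\le\lambda^s$ for all $\lambda$ and $m_K(\lambda)\ge\lambda^s/2$ for $\lambda\ge K$. Moreover, $\|f\|_{s,K}\to0$ as $K\to\infty$, by dominated convergence. Thus, if $u$ and $w$ are smooth solutions with data $u_0,w_0\in\cB_r$, estimates \eqref{apriori1}, \eqref{lip} and \eqref{energy1} give, for every $K\ge1$,
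\begin{equation}\label{diff}
\begin{split}
\|u-w\|_{L^\infty_TH^s_x}&\lesssim K^s\|u_0-w_0\|_2+\|u_0\|_{s,K}+\|w_0\|_{s,K}\\
&\lesssim K^s\|u_0-w_0\|_{H^s}+\|u_0\|_{s,K}.
\end{split}
\end{equation}

Now let $u_0\in\cB_r$ be arbitrary, and let $u^j$ be the smooth solution on $[0,T]$ with datum $S_{2^j}u_0\in H^\infty(\R)\cap\cB_r$. These data converge to $u_0$ in $H^s(\R)$, and $\|S_{2^j}u_0\|_{s,K}\le\|u_0\|_{s,K}$. By \eqref{diff},
\[
\limsup_{j,k\to\infty}\|u^j-u^k\|_{L^\infty_TH^s_x}\lesssim\|u_0\|_{s,K}\quad\text{for every }K\ge1 .
\]
Letting $K\to\infty$, we see that $u^j$ converges in $C([0,T];H^s(\R))$. Since $s>1$, the limit $u$ solves \eqref{eq}. For each $N\ge1$, the second bound in \eqref{apriori1} passes to the limit, as $\partial_xP_N$ maps $L^2$ to $L^\infty$. Hence the series $\partial_xu=\partial_xS_1u+\sum_{N\ge1}\partial_xP_Nu$ converges absolutely in $L^1_TL^\infty_x$. This proves (i).

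\subsection{Continuity of the flow map}
Let $u_0,w_0\in\cB_r$. Applying \eqref{diff} to the data $S_{2^j}u_0$ and $S_{2^j}w_0$ and letting $j\to\infty$, we find that \eqref{diff} holds for the solutions $u$ and $w$ just constructed. Given $u_0$ and $\varepsilon>0$, choose $K\ge1$ with $\|u_0\|_{s,K}\le\varepsilon$. Then $\|u-w\|_{L^\infty_TH^s_x}\lesssim\varepsilon$ whenever $\|u_0-w_0\|_{H^s}\le\varepsilon K^{-s}$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
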